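\documentclass[preprint,authoryear,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{remi}{Remark}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\1{{\mathbf 1}}
\def\th{\hat\theta}

\begin{document}
\begin{frontmatter}
\title{Confidence regions under an unspecified functional limit theorem using self-normalization across sample sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we construct confidence regions for any sequence of estimators that obeys a nondegenerate functional limit theorem at a polynomial rate, when both the rate and the limit process are unknown. No stationarity, mixing or moment condition is imposed, and no block length has to be chosen. Self-normalization removes the rate, and the critical value is computed recursively from the same statistic at the sample sizes $n/2,n/4,\dots$. The regions are asymptotically valid. Outside a set of sample sizes of logarithmic density zero, their coverage tends to the nominal one and they shrink at the rate of the estimator. We prove that no valid translation equivariant method attains this rate at all sample sizes. When the limit is ergodic, simpler regions exist with no exceptional set. In particular, self-normalized subsampling is consistent for linear processes with long memory and infinite variance, for every diverging block length $b=o(n)$.
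\end{abstract}
\end{frontmatter}

\section{Introduction}

Inference from dependent data usually starts from a limit theorem. Long memory, heavy tails, nonstationarity and smoothing bias change both the rate and the limit in such a theorem, and the statistician seldom knows which of them is present. One would therefore like a method that uses the existence of a limit and nothing else.

We consider estimators $\th_1,\th_2,\dots$ of a parameter $\theta$, where $\th_n$ is computed from the first $n$ observations. We suppose that, in the sense of finite-dimensional distributions,
\begin{equation}\label{flt}
a_n\big(\th_{\lfloor nt\rfloor}-\theta\big)\xrightarrow[n\to\infty]{\mathrm d}Y(t),\qquad 0<t\le 1 .
\end{equation}
In the classical case, $a_n=\sqrt n$ and $Y(t)=\Psi B(t)/t$, where $B$ is a Brownian motion and $\Psi$ is unknown. Self-normalization cancels $\Psi$ instead of estimating it. For a scalar parameter one uses
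\begin{equation}\label{lobato}
\frac{|\th_n-\theta|}{V_n}\qquad\text{with}\qquad V_n^2=\frac1{n^3}\sum_{t=1}^nt^2\,|\th_t-\th_n|^2,
\end{equation}
whose limit law can be tabulated (see \citealp{kvb,lobato,shao10}, and \citealp{shao15} for a review). \citet{bms} carried this idea over to the residual autocorrelations of VARMA models with dependent errors. Their argument, a functional limit theorem followed by a cancellation, is our starting point.

The ratio \eqref{lobato} also cancels $a_n$, whatever it may be. However, its limit law depends on the law of $Y$, so that the table is wrong outside the Brownian case. The standard remedy is subsampling. \citet{pr94} proved its validity for stationary strongly mixing data and a known rate. Unknown rates were treated by \citet{bpr}, and heavy tails by \citet{rw99}.

Without mixing, subsampling has been justified one model at a time. Functions of Gaussian processes were studied by \citet{hjl} and \citet{bw18}, linear processes with finite variance by \citet{nl05}, their functionals by \citet{zhww}, and a heavy-tailed volatility model by \citet{jmp}. The closest results to ours are those of \citet{btz} and \citet{bt17}. They treat heavy tails and long memory together, and allow any diverging block length $b=o(n)$, but the data must be functions of a Gaussian process with a suitable spectrum. The recent long-memory results of \citet{zcw} are also Gaussian.

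Other general methods need other information. The convex hull method of \citet{hulc} uses independent batches and a bound on the median bias. The tests of \citet{mueller} rest on weak convergence only, but to a specified limit model. Self-normalizers that stay pivotal under nonstationarity have been designed for particular problems (see \citealp{hm26}). To our knowledge, it has remained open whether \eqref{flt} alone is enough to build confidence regions. Of course, a critical value that tends to infinity gives coverage tending to one. The problem is to reach the nominal level and the rate $1/a_n$.

This work has two main contributions. The first is a positive answer: one procedure is valid for every nondegenerate limit and every polynomial rate (Theorem~\ref{valid}). It has the nominal level and the rate $1/a_n$ outside a set of sample sizes of logarithmic density zero (Theorems~\ref{valid} and~\ref{rate}). The second is that the exceptional set for the rate cannot be removed by any valid translation equivariant method, even if $a_n=\sqrt n$ is known (Theorem~\ref{imposs}). We also show that it can be removed if validity is required only for ergodic limits. In that case subsampling needs no dependence condition on the stationary data (Theorem~\ref{ergo}).

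The procedure is short. Let $T_n(\vartheta)=\|\th_n-\vartheta\|/V_n$ be a self-normalized statistic, let $\alpha$ be the level, and fix any $\gamma>0$. With $n_1=\lfloor n/2\rfloor$, we define critical values by
\begin{equation}\label{rec}
c_n(\vartheta)=\operatorname{median}\big\{c_{n_1}(\vartheta)-\gamma\alpha,\ T_{n_1}(\vartheta),\ c_{n_1}(\vartheta)+\gamma(1-\alpha)\big\}.
\end{equation}
Because the rate cancels, the statistics at the sample sizes $n,n/2,n/4,\dots$ are asymptotically stationary. The test is arranged so that its rejection probability minus $\alpha$ is proportional to the mean increment of the critical value. In a stationary regime this mean is zero, whatever the law of $Y$.

Several ingredients come from elsewhere. Stationarity on the logarithmic scale goes back to \citet{lamperti}. It underlies the quantile estimators of \citet{thang} and \citet{dt}, which require an almost sure limit theorem and a known normalization. The update \eqref{rec} is an implicit version, in the sense of \citet{kb}, of the quantile tracking used for long-run coverage in online prediction by \citet{gc} and \citet{act}. We analyse it with the monotone scheme of \citet{loynes}. The proof of Theorem~\ref{imposs} adapts the locking sequences of \citet{bb}.

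The assumptions are listed in Section~\ref{model}. Section~\ref{result} contains the results and some examples, and Section~\ref{ill} works out two cases explicitly. All proofs are in the appendix.

\section{Framework and assumptions}\label{model}

The estimators and $\theta$ take values in a separable Banach space with norm $\|\cdot\|$. The target $\theta$ may be random, as is the limit of an urn or of a stochastic algorithm. For $n\ge1$ and $j\ge0$ we write
$$n_j=\max\{1,\lfloor n/2^j\rfloor\},\qquad k_n=\lfloor\log_2n\rfloor .$$
Thus $n_0=n$, $(n_i)_j=n_{i+j}$ and $n_{k_n}=1$. We need \eqref{flt} only at the points $t=2^{-j}$.
\begin{itemize}
\item[{\bf (A1):}] There are numbers $a_n>0$ and random elements $(Y_j)_{j\ge0}$ such that, for every $J$, the vector $a_n(\th_{n_j}-\theta)_{0\le j\le J}$ converges in distribution to $(Y_j)_{0\le j\le J}$.
\end{itemize}
To avoid any tightness condition on the paths, we fix an integer $m\ge1$ and use a dyadic version of \eqref{lobato}:
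\begin{equation}\label{stat}
T_n(\vartheta)=\frac{\|\th_n-\vartheta\|}{V_n},\qquad V_n^2=\sum_{j=1}^m8^{1-j}\,\|\th_{n_j}-\th_n\|^2 .
\end{equation}
We set $T_n(\vartheta)=\infty$ if $V_n=0$, and we write $T_n=T_n(\theta)$. The normalizer must not vanish in the limit.
\begin{itemize}
\item[{\bf (A2):}] We have $\P(Y_0=Y_1=\dots=Y_m)=0$.
\end{itemize}
The last assumption holds whenever $a_n$ is regularly varying with a positive index.
\begin{itemize}
\item[{\bf (A3):}] The ratio $a_n/a_{n_1}$ tends to a limit $\lambda\in(1,\infty)$.
\end{itemize}
None of $a_n$, $\lambda$ and the law of $(Y_j)$ is known. By the continuous mapping theorem, for every $J$,
\begin{equation}\label{key}
\big(a_{n_j}\|\th_{n_j}-\theta\|,\ a_{n_j}V_{n_j}\big)_{0\le j\le J}\xrightarrow[n\to\infty]{\mathrm d}(A_j,W_j)_{0\le j\le J},
\end{equation}
with $W_0>0$ almost surely. Replacing $j$ by $j+1$ on the left amounts to replacing $n$ by $n_1$. Hence $(A_j,W_j)_{j\ge0}$ is strictly stationary, and
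\begin{equation}\label{keyT}
(T_{n_0},\dots,T_{n_J})\xrightarrow[n\to\infty]{\mathrm d}(Z_0,\dots,Z_J),\qquad Z_j=A_j/W_j<\infty .
\end{equation}
The sequence $(Z_j)$ need not be ergodic, and its marginal law may have atoms.

\section{Main results}\label{result}

A set $\mathcal N$ of positive integers has logarithmic density one if $\sum_{n\le N,\,n\notin\mathcal N}1/n=o(\log N)$. Suprema over an empty region are zero, and outer probability is understood where measurability is in doubt.

\subsection{General limit processes}

Fix $\alpha\in(0,1)$, $\gamma>0$ and a starting value $c_*\ge0$, for instance the Brownian critical value. Set $c_1(\vartheta)=c_*$ and define $c_n(\vartheta)$ by \eqref{rec} for $n\ge2$. Let $U$ be uniform on $[0,1]$ and independent of the estimators and of $\theta$. Our confidence region is
\begin{equation}\label{region}
\mathcal C_n=\big\{\vartheta:\ T_n(\vartheta)\le c_n(\vartheta)+\gamma(U-\alpha)\big\}.
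\end{equation}
It depends on the data only through the $k_n+1$ estimates $\th_{n_j}$.

\begin{theo}\label{valid}
Under {\bf (A1)}--{\bf (A3)},
$$\liminf_{n\to\infty}\P(\theta\in\mathcal C_n)\ge1-\alpha .$$
Moreover, there is a nonrandom set $\mathcal N$ of logarithmic density one such that
$$\lim_{n\to\infty,\ n\in\mathcal N}\P(\theta\in\mathcal C_n)=1-\alpha .$$
\end{theo}

\begin{remi}
The proof uses only \eqref{keyT}. It therefore calibrates any nonnegative test statistic that has a joint limit along $n,n_1,n_2,\dots$ under the null hypothesis. This includes quadratic forms with a matrix normalizer, such as portmanteau statistics. Since $c_n\le c_*+\gamma\log_2n$, the test is consistent against every alternative under which the statistic grows faster than $\log n$.
\end{remi}

Coverage has to be complemented by a bound on the size of the region. Let $R_n=\sup\{\|\vartheta-\theta\|:\vartheta\in\mathcal C_n\}$.

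\begin{theo}\label{rate}
Under {\bf (A1)}--{\bf (A3)}, we have $a_nR_n=O_{\P}(\log n)$. The set $\mathcal N$ of Theorem~\ref{valid} can be chosen so that
$$a_nR_n=O_{\P}(1)\qquad\text{as } n\to\infty\text{ in }\mathcal N .$$
\end{theo}

\begin{remi}
Taking $U=1$ in \eqref{region} gives a nonrandomized region, for which the first part of Theorem~\ref{valid} and Theorem~\ref{rate} still hold. The proofs of these theorems use $V_n$ only through \eqref{key}. So the normalizer of \eqref{lobato} may be used whenever it satisfies \eqref{key}.
\end{remi}

The next result shows that the exceptional set in Theorem~\ref{rate} is unavoidable. A region is translation equivariant if adding a constant to all the estimates translates it by the same constant. The region $\mathcal C_n$ has this property.

\begin{theo}\label{imposs}
Let $\alpha<1/2$. Let $\mathcal D_n\subset\mathbb R$ be translation equivariant, possibly randomized, regions computed from $\th_1,\dots,\th_n$. Assume that $\liminf_n\P(0\in\mathcal D_n)\ge1-\alpha$ for every real sequence satisfying {\bf (A1)}--{\bf (A3)} with $\theta=0$ and $a_n=\sqrt n$. Then there is a sequence satisfying \eqref{flt} with $\theta=0$, $a_n=\sqrt n$ and $Y(t)=B(t)/t$, for which $\sqrt n\,\sup_{\vartheta\in\mathcal D_n}|\vartheta|$ is not bounded in probability.
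\end{theo}

Every real sequence $(\th_n)$ is the sequence of sample means of $X_n=n\th_n-(n-1)\th_{n-1}$. Theorem~\ref{imposs} therefore also applies to intervals for a mean that use the raw data.

\begin{remi}
Our results hold for each fixed model and give no uniform guarantee. Indeed, the assumptions say nothing about any finite stretch of the sequence. The recursion makes one step per doubling of the sample, so convergence can be slow. We make no claim about accuracy in small samples.
\end{remi}

\subsection{Ergodic limit processes}

More can be said under a qualitative condition on the limit.
\begin{itemize}
\item[{\bf (A4):}] The sequence $(Z_j)_{j\ge0}$ is ergodic.
\end{itemize}
Let $\mathcal B_n(x)=\{\vartheta:T_n(\vartheta)\le x\}$. A statistician who knew the $(1-\alpha)$-quantile $q$ of $Z_0$ would use the ball $\mathcal B_n(q)$. For small $\gamma$, our region is close to this ball.

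\begin{theo}\label{oracle}
Assume {\bf (A1)}--{\bf (A4)}, and that $\P(Z_0>q+\epsilon)<\alpha<\P(Z_0>q-\epsilon)$ for all $\epsilon>0$. The sets $\mathcal N=\mathcal N_\gamma$ can be chosen so that, for all $\epsilon>0$,
$$\lim_{\gamma\to0}\ \liminf_{n\in\mathcal N_\gamma}\ \P\big(\mathcal B_n(q-\epsilon)\subset\mathcal C_n\subset\mathcal B_n(q+\epsilon)\big)=1 .$$
\end{theo}

Under ergodicity one may also estimate $q$ directly, either across sample sizes or across blocks. For the second option, suppose that $\theta$ is nonrandom and that $\th_n$ is a function of $X_1,\dots,X_n$. Let $T_{b,i}(\vartheta)$ be the statistic $T_b(\vartheta)$ computed from $X_{i+1},\dots,X_{i+b}$.
\begin{itemize}
\item[{\bf (A5):}] The process $(X_t)$ is strictly stationary and $a_n$ is regularly varying with a positive index. As $b\to\infty$, the finite-dimensional distributions of $(T_{b,lb}(\theta))_{l\ge0}$ converge to those of an ergodic sequence.
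\end{itemize}

\begin{theo}\label{ergo}
Assume {\bf (A1)}--{\bf (A3)} and that $Z_0$ has a continuous distribution function. Let $\hat q_n$ be the empirical $(1-\alpha)$-quantile of
\begin{itemize}
\item[(i)] the values $T_{n_j}(\th_n)$, $1\le j\le k_n$, if {\bf (A4)} holds; or
\item[(ii)] the values $T_{b,i}(\th_n)$, $0\le i\le n-b$, if {\bf (A5)} holds, $b\to\infty$ and $b/n\to0$.
\end{itemize}
Then, along all the integers, $\P(\theta\in\mathcal B_n(\hat q_n))\to1-\alpha$ and $a_n\hat q_nV_n=O_{\P}(1)$.
\end{theo}

Case (ii) is self-normalized subsampling, with the usual dependence condition on the data replaced by a condition on the limit. By Theorem~\ref{imposs}, the ball in case (i) is not valid under {\bf (A1)}--{\bf (A3)} alone when $\alpha<1/2$.

\subsection{Examples}

We take $m=1$ in the examples, so that $V_n=\|\th_{n_1}-\th_n\|$.

\subsubsection{The mean under unknown tails and unknown memory}

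Let $\th_n$ be the mean of $X_1,\dots,X_n$. Suppose that $d_n^{-1}\sum_{i\le nt}(X_i-\theta)$, $t\ge0$, converges in finite-dimensional distributions to a process $S$, where $d_n$ is regularly varying with index $H<1$. Then {\bf (A1)} and {\bf (A3)} hold with $a_n=n/d_n$ and $Y_j=2^jS(2^{-j})$. Theorems~\ref{valid} and~\ref{rate} apply as soon as $S(1)\ne2S(1/2)$ almost surely.

For instance, let $X_t=\theta+\sum_{i\ge0}\psi_i\varepsilon_{t-i}$. Assume that the $\varepsilon_t$ are iid, centred and attracted to a stable law of index $\kappa\in(1,2)$, and that $\psi_i\sim i^{\beta-1}$ with $0<\beta<1-1/\kappa$. By \citet{astr}, the above convergence holds with $H=\beta+1/\kappa$ and
$$S(t)=\int_{\mathbb R}\big\{(t-x)_+^\beta-(-x)_+^\beta\big\}\,dM(x),$$
where $M$ is a centred $\kappa$-stable L\'evy process. The kernels for $t=1/2$ and $t=1$ are linearly independent. So the stable vector $(S(1/2),S(1))$ has a density, which gives {\bf (A2)} and the continuity of the law of $Z_0$.

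The increments of $M$ on the intervals $[l,l+1]$, $l\in\mathbb Z$, form an iid sequence, and the limit in {\bf (A5)} is a fixed function of its shifts. Likewise, the increments of $x\mapsto2^{j/\kappa}M(2^{-j}x)$ on $[-2,-1]$ and on $[1,2]$ are iid in $j\in\mathbb Z$, and $(Z_j)$ is a fixed function of their shifts. Hence {\bf (A4)} and {\bf (A5)} hold. Self-normalized subsampling is thus valid for these processes, for all block lengths with $b\to\infty$ and $b=o(n)$. The innovations need not have a density.

\subsubsection{A biased estimator and a random target}

Let the $X_i$ be iid with a density $p$ that is positive and twice continuously differentiable near $x$. Take $\theta=p(x)$, $h_n=n^{-1/5}$ and $\th_n=(2nh_n)^{-1}\#\{i\le n:|X_i-x|\le h_n\}$. The Lindeberg theorem gives {\bf (A1)}--{\bf (A3)} with $a_n=n^{2/5}$ and a Gaussian limit such that $\E Y_j=2^{2j/5}p''(x)/6$. The bias is part of the unknown limit, so $\mathcal C_n$ is valid without undersmoothing or bias correction.

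Now let $\th_n$ be the vector of colour frequencies in $n$ draws from a P\'olya urn, and let $\theta$ be its random limit. Given $\theta$ the draws are iid, so {\bf (A1)}--{\bf (A3)} hold with $a_n=\sqrt n$. The limit is a mixture of Gaussian laws, and Theorems~\ref{valid} and~\ref{rate} apply with no ergodicity to check.

\section{Illustrative example}\label{ill}

We consider the sample mean with $m=1$ and $\alpha=5\%$. In the Brownian case, $Z_0$ is the absolute value of a standard Cauchy variable, and the tabulated critical value is $12.71$.

For fractional Gaussian noise with index $H$, this variable is divided by $(2^{2-2H}-1)^{1/2}$. The tabulated interval then has limiting coverage
$$\frac2\pi\arctan\big\{12.71\,(2^{2-2H}-1)^{1/2}\big\}.$$
This is $87\%$ for $H=0.9$, and it tends to zero as $H\to1$. Subsampling and $\mathcal C_n$ both restore the level.

Now let $X_t=\theta+t^{-1/10}+\eta_t$, with $\eta_t$ iid standard Gaussian. This is a simple model of a slowly vanishing initial transient. Assumptions {\bf (A1)}--{\bf (A3)} hold with $a_n=n^{1/10}$, and almost surely
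$$T_n\to z=(2^{1/10}-1)^{-1}\approx13.93 .$$
The coverage of the tabulated interval tends to zero. The same is true of subsampling with $b\to\infty$ and $b=o(n^{1/5})$: in most blocks the drift is $o(b^{-1/2})$, so $\hat q_n$ tends to the tabulated value. In contrast, \eqref{rec} gives $c_n(\theta)\to z$ almost surely. The coverage of $\mathcal C_n$ therefore tends to $95\%$ along all the integers.

\appendix
\section{Proofs}

\subsection{Reminder on logarithmic averages}\label{avg}

Let $\xi$ be uniform on $[0,1)$ and independent of everything else, and put $\nu_k=\lfloor2^{k+\xi}\rfloor$. Then $\nu_0=1$ and $\lfloor\nu_{k+1}/2\rfloor=\nu_k$. Also $\P(\nu_k=n)=\log_2(1+1/n)$ for $2^k\le n<2^{k+1}$. For a bounded sequence $(u_n)$ we set
$$\A_K[u_n]=\frac1K\sum_{n<2^K}u_n\log_2(1+1/n)=\frac1K\sum_{k=0}^{K-1}\E u_{\nu_k}.$$
A set has logarithmic density one if and only if the indicator of its complement has averages tending to zero. If $0\le u_n\le1$, then
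\begin{equation}\label{shift}
\big|\A_K[u_{n_L}]-\A_K[u_n]\big|\le L/K .
\end{equation}

We shall use the Koopman--von Neumann lemma in the following form. If countably many $[0,1]$-valued sequences have averages tending to zero, then they all tend to zero along one set of logarithmic density one.

To see this, take a convex combination with positive weights, which reduces the claim to one sequence $(u_n)$. The sets $E_i=\{n:u_n>1/i\}$ increase with $i$. Choose $K_1<K_2<\cdots$ such that $\A_K[\1_{E_i}(n)]\le1/i$ for $K\ge K_i$. The complement of $\bigcup_i\big(E_i\cap[2^{K_i},2^{K_{i+1}})\big)$ is then a suitable set.

\subsection{Properties of the recursion}\label{prop}

For $c\in[0,\infty)$ and $z\in[0,\infty]$, put
$$\phi(c,z)=\min\Big\{1,\max\Big\{0,\alpha+\frac{z-c}\gamma\Big\}\Big\},\qquad f(c,z)=c+\gamma\{\phi(c,z)-\alpha\}.$$
Then $f(c,z)$ is the median of $c-\gamma\alpha$, $z$ and $c+\gamma(1-\alpha)$. Hence $f$ is nonnegative, continuous, and nondecreasing in each argument. The function $\phi$ is continuous, and nonincreasing in $c$.

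Define $F_0(x)=x$ and $F_L(x;z_1,\dots,z_L)=f\big(F_{L-1}(x;z_2,\dots,z_L),z_1\big)$. Writing $c_n=c_n(\theta)$, we have for $L\le k_n$
\begin{equation}\label{iter}
c_n=F_L(c_{n_L};T_{n_1},\dots,T_{n_L})\ge F_L(0;T_{n_1},\dots,T_{n_L}).
\end{equation}

\begin{lemme}\label{det}
Let $M\in\mathbb R$ and $s_l=\sum_{j=1}^l(\1\{z_j>M\}-\alpha)$, with $s_0=0$. For $L\ge1$,
$$\min\Big\{x+\gamma s_L,\ M+\gamma\min_{0\le l<L}s_l\Big\}\le F_L(x;z_1,\dots,z_L)\le\max\Big\{x+\gamma s_L,\ M+\gamma\max_{0\le l<L}s_l\Big\}.$$
\end{lemme}
\begin{proof}
Let $c'=c+\gamma(\1\{z>M\}-\alpha)$. If $z>M$, then $\min(z,c')\le f(c,z)\le c'$. If $z\le M$, then $c'\le f(c,z)\le\max(z,c')$. In both cases, $\min(M,c')\le f(c,z)\le\max(M,c')$. The result follows by induction on $L$.
\end{proof}

We now feed the limit sequence into the recursion. Since $f(0,Z_{L+1})\ge0$, the variables $F_L(0;Z_1,\dots,Z_L)$ are nondecreasing in $L$. Put
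$$\underline c=\lim_{L\to\infty}F_L(0;Z_1,\dots,Z_L),\qquad\overline c=\sup_{x\in\mathbb N}\ \limsup_{L\to\infty}F_L(x;Z_1,\dots,Z_L).$$
By Birkhoff's theorem, the frequency $\pi(M)=\lim_LL^{-1}\#\{1\le j\le L:Z_j>M\}$ exists almost surely, and $\E\pi(M)=\P(Z_0>M)$. Take $z_j=Z_j$ in Lemma~\ref{det}. Since $s_L/L\to\pi(M)-\alpha$, we obtain
\begin{align}
\overline c&\le M+\gamma\sup_{l\ge0}s_l<\infty&&\text{on }\{\pi(M)<\alpha\},\label{up}\\
\underline c&\ge M+\gamma\inf_{l\ge0}s_l>-\infty&&\text{on }\{\pi(M)>\alpha\}.\label{low}
\end{align}
The sums $s_l$ do not depend on $\gamma$. As $M\to\infty$ through the integers, $\pi(M)$ decreases to zero almost surely. Hence $0\le\underline c\le\overline c<\infty$ almost surely, and for $\gamma\le1$ the variable $\overline c$ has a finite upper bound that does not depend on $\gamma$.

\subsection{Proof of Theorem \ref{valid}}

We proceed in three steps. Integrating over $U$ in \eqref{region} gives
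$$p_n:=\P(\theta\notin\mathcal C_n)=\E\phi(c_n,T_n).$$

\subsubsection{The level in the limit}

By continuity, $\underline c':=f(\underline c,Z_0)$ is the limit of $F_{L+1}(0;Z_0,\dots,Z_L)$. By stationarity, it has the same law as $\underline c$. So for every $x>0$,
$$\E\{\min(\underline c',x)-\min(\underline c,x)\}=0 .$$
The integrand is bounded by $|\underline c'-\underline c|\le\gamma$. Since $\underline c$ is finite, dominated convergence as $x\to\infty$ gives $\E(\underline c'-\underline c)=0$. In other words,
\begin{equation}\label{level}
\E\phi(\underline c,Z_0)=\alpha .
\end{equation}

\subsubsection{Validity}

By \eqref{iter}, the monotonicity of $\phi$ and \eqref{keyT}, we have for each $L$
$$\limsup_{n\to\infty}p_n\le\E\phi\big(F_L(0;Z_1,\dots,Z_L),Z_0\big).$$
We let $L\to\infty$ and use \eqref{level}. This gives $\limsup_np_n\le\alpha$.

\subsubsection{Exactness}

Along the chain $(\nu_k)$ the recursion telescopes:
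$$\gamma\sum_{k=0}^{K-1}\{\phi(c_{\nu_k},T_{\nu_k})-\alpha\}=c_{\nu_K}-c_*\ge-c_* .$$
Taking expectations yields $\A_K[p_n-\alpha]\ge-c_*/(\gamma K)$. The previous step gives $(p_n-\alpha)_+\to0$. Therefore
$$\A_K\big[|p_n-\alpha|\big]=2\A_K[(p_n-\alpha)_+]-\A_K[p_n-\alpha]\longrightarrow0,$$
and the lemma recalled in \ref{avg} provides the set $\mathcal N$. \qed

\subsection{Proof of Theorem \ref{rate}}

For every $\vartheta$ we have $c_n(\vartheta)\le c_*+\gamma k_n$. So $R_n\le\|\th_n-\theta\|+V_n(c_*+\gamma k_n+\gamma)$, which proves the first claim. The second claim takes three steps.

\subsubsection{Tightness of the critical value}

\begin{lemme}\label{tight}
Under \eqref{keyT}, there is a set $\mathcal N$ of logarithmic density one such that, for all real $y$,
$$\limsup_{n\in\mathcal N}\P(c_n\ge y)\le\P(\overline c\ge y),\qquad\limsup_{n\to\infty}\P(c_n\le y)\le\P(\underline c\le y).$$
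One set $\mathcal N$ can serve for countably many input sequences satisfying \eqref{keyT}.
\end{lemme}
\begin{proof}
By \eqref{iter} and the portmanteau theorem, the second upper limit is at most $\P(F_L(0;Z_1,\dots,Z_L)\le y)$. This decreases to $\P(\underline c\le y)$ as $L\to\infty$.

For the first bound we use, for $M\ge0$, the inequality
$$(f(c,z)-M)_+-(c-M)_+\le\gamma\1\{z>M\}-\gamma\alpha\1\{c>M+\gamma\}.$$
If $z>M$, it holds because the left side is at most $\gamma(1-\alpha)$. If $z\le M$, the left side is nonpositive, and it equals $-\gamma\alpha$ when $c>M+\gamma$. We sum the inequality along $(\nu_k)$ with $M=x-\gamma$ and take expectations. For $x\ge\gamma$ this gives
\begin{equation}\label{drift}
\limsup_{K\to\infty}\A_K[\P(c_n>x)]\le\alpha^{-1}\P(Z_0\ge x-\gamma).
\end{equation}
Next, by \eqref{iter} and monotonicity, for an integer $x\ge\gamma$ and $L\le k_n$,
$$\P(c_n\ge y)\le\P(c_{n_L}>x)+\P\big(F_L(x;T_{n_1},\dots,T_{n_L})\ge y\big).$$
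Put $u_n=\{\P(c_n\ge y)-\P(\overline c\ge y)\}_+$. From \eqref{shift}, \eqref{drift} and the portmanteau theorem,
$$\limsup_{K\to\infty}\A_K[u_n]\le\alpha^{-1}\P(Z_0\ge x-\gamma)+\big\{\P(F_L(x;Z_1,\dots,Z_L)\ge y)-\P(\overline c\ge y)\big\}_+ .$$
The last term tends to zero as $L\to\infty$, by Fatou's lemma and the definition of $\overline c$. We then let $x\to\infty$, and find that $\A_K[u_n]\to0$. The lemma of \ref{avg} gives one set $\mathcal N$ for all rational $y$ and all the inputs. A real $y$ is approached from below by rationals.
\end{proof}

\subsubsection{Dependence of the critical value on $\vartheta$}

For rational $\delta$ of either sign, put
$$T_n^\delta=\big(\|\th_n-\theta\|+\delta/a_n\big)_+\big/V_n,$$
with $T_n^\delta=\infty$ if $V_n=0$. By \eqref{key}, this sequence satisfies \eqref{keyT} with limit $Z_j^\delta=(A_j+\delta)_+/W_j$. We denote the corresponding quantities by $c_n^\delta$, $\underline c^\delta$, $\overline c^\delta$ and $\pi^\delta$. We choose $\mathcal N$ so that Theorem~\ref{valid} holds and Lemma~\ref{tight} holds for all these inputs.

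Fix $\lambda_0\in(1,\lambda)$. By {\bf (A3)}, $a_{n_1}/a_n\le1/\lambda_0$ for all but finitely many $n$. So there is a constant $C$ such that
\begin{equation}\label{potter}
a_{n_j}/a_n\le C\lambda_0^{-j},\qquad0\le j\le k_n .
\end{equation}
For $\delta>0$ and $u\ge0$, let $J_\delta(u)$ be the least integer $J\ge0$ with $C\lambda_0^{-J}u\le\delta$. We claim that, for every $\vartheta$ and with $u=a_n\|\vartheta-\theta\|$,
\begin{equation}\label{sand}
c_n^{-\delta}-\gamma J_\delta(u)\le c_n(\vartheta)\le c_n^\delta+\gamma J_\delta(u).
\end{equation}
Let $J=\min\{J_\delta(u),k_n\}$. For $J<j\le k_n$, \eqref{potter} gives $\|\vartheta-\theta\|\le\delta/a_{n_j}$, and hence $T^{-\delta}_{n_j}\le T_{n_j}(\vartheta)\le T^\delta_{n_j}$. By monotonicity, $c^{-\delta}_{n_J}\le c_{n_J}(\vartheta)\le c^\delta_{n_J}$. Each of the remaining $J$ steps changes the difference between two recursions by at most $\gamma$. This proves \eqref{sand}.

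\subsubsection{Radius of the region}

Let $\vartheta\in\mathcal C_n$ and $u=a_n\|\vartheta-\theta\|$. By \eqref{region} and \eqref{sand} with $\delta=1$,
$$u\le a_n\|\th_n-\theta\|+a_nV_n\{c_n^1+\gamma+\gamma J_1(u)\}.$$
There is a constant $C'$ such that $J_1(u)\le C'(1+\sqrt u)$. An inequality $u\le v+w\sqrt u$ implies $u\le2v+w^2$. Consequently,
\begin{equation}\label{rad}
a_nR_n\le2a_n\|\th_n-\theta\|+2a_nV_n(c_n^1+\gamma+\gamma C')+(\gamma C'a_nV_n)^2 .
\end{equation}
By \eqref{key}, Lemma~\ref{tight} and the finiteness of $\overline c^1$, the right side is bounded in probability along $\mathcal N$. \qed

\subsection{Proof of Theorem \ref{imposs}}

We use estimators that stay near a wrong value for a while and then jump. Validity forces the region to become wide after a run of such jumps. We then produce runs on many different scales, each of them with a small probability, so that the limit remains Brownian.

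\subsubsection{A family of models}

A \emph{schedule} $\mathcal S$ is a random family of disjoint intervals $[u,v)\subset[0,\infty)$, each of length at least one. It \emph{lives in} a nonrandom set if all its intervals are almost surely contained in that set. It is \emph{bounded} if it lives in a bounded set. It is \emph{$\epsilon$-rare} if each point is covered with probability at most $\epsilon$. All unions below are unions of independent schedules living in disjoint sets. Such a union of $\epsilon$-rare schedules is $\epsilon$-rare.

Let $\bar\eta_n$ be the mean of the first $n$ terms of an iid standard Gaussian sequence, independent of $\mathcal S$. We take $\theta=0$ and
$$\th_n=\bar\eta_n-\sum_{[u,v)\in\mathcal S,\ v>\log n}e^{-u/2}.$$
Thus $\sqrt n\,\th_n=\sqrt n\,\bar\eta_n-y(\log n)$, where $y(s)=\sum_{v>s}e^{(s-u)/2}$. Put
$$r_n=\sqrt n\sup_{\vartheta\in\mathcal D_n}|\vartheta-\th_n| .$$
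By equivariance, $r_n$ depends on the estimates only through the differences $\th_t-\th_1$, $t\le n$. So it depends on $\mathcal S$ only through the intervals with $v\le\log n$.

The intervals with $u\ge s+L$ contribute at most $\sum_{i\ge0}e^{-(L+i)/2}\le3e^{-L/2}$ to $y(s)$. Hence the limiting behaviour of $y$ near $s$ is determined by the intervals that meet $[s-L,s+L]$, for fixed $L$.

Suppose in particular that $\P(s\text{ is covered})\to0$ as $s\to\infty$. Since the intervals have length at least one, the probability that one of them meets $[s-L,s+L]$ also tends to zero. Then $y(s)\to0$ in probability, and \eqref{flt} holds with $Y(t)=B(t)/t$.

For $\sigma\ge1$, a \emph{$\sigma$-grid} is a partition of $\mathbb R$ into intervals of length $\sigma$, with a uniformly distributed offset. Let $\rho$ be uniform on $[1,2]$ and independent of the grid. For $\sigma\le w\le\frac12\log n$, let $\mathcal T(\sigma,w,n)$ consist of the intervals of the grid that are contained in the \emph{window} $[\log n-\rho w,\log n+\rho w)$.

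Put $\delta=(1-2\alpha)/3$. If $\mathcal S$ contains $\mathcal T(\sigma,w,n)$, then $y(\log n)\ge e^{D/2}$, where $D$ is uniform on $[0,\sigma)$. So there is $\sigma_*\ge1$ such that, in this situation,
\begin{equation}\label{far}
\P(\sqrt n\,|\th_n|>\sigma)\ge1-\delta\qquad\text{whenever }\sigma\ge\sigma_* .
\end{equation}

\subsubsection{Locked schedules}

Let $\ell\ge\sigma$. We say that a schedule $\mathcal H$ living in $[0,\ell)$ is \emph{$\sigma$-locked at level $\ell$} if
$$\P(r_n>\sigma)\ge\delta\quad\text{under}\quad\mathcal H\cup\mathcal R\cup\mathcal T(\sigma,w,n)$$
whenever $w\ge\ell$, $\log n-2w\ge\ell$, and $\mathcal R$ is $1/\ell$-rare and lives in $[\ell,\log n-2w)$. A schedule locked at one level is locked at all higher levels.

\begin{lemme}\label{lock}
Let $\sigma\ge\sigma_*$ and $\epsilon>0$, and let $\mathcal H$ live in $[0,h)$. There is a bounded $\epsilon$-rare schedule $\mathcal E$, living in $[h,\infty)$, such that $\mathcal H\cup\mathcal E$ is $\sigma$-locked at some level.
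\end{lemme}
\begin{proof}
We first drop the requirement that $\mathcal E$ be rare, and suppose that no such $\mathcal E$ exists. Start with $\mathcal E_0=\emptyset$. At step $i$, choose $\ell_i\ge\max(i,h,\sigma)$ to the right of all the ranges used so far. The schedule $\mathcal H\cup\mathcal E_{i-1}$ is not locked at level $\ell_i$. Let $\mathcal R_i$ and $\mathcal T_i=\mathcal T(\sigma,w_i,N_i)$ witness this, and put $\mathcal E_i=\mathcal E_{i-1}\cup\mathcal R_i\cup\mathcal T_i$.

Let $\mathcal S'=\mathcal H\cup\bigcup_i(\mathcal R_i\cup\mathcal T_i)$. Later intervals do not affect $r_{N_i}$, so $\P(r_{N_i}>\sigma)<\delta$ under $\mathcal S'$. By \eqref{far}, $\P(0\notin\mathcal D_{N_i})\ge1-2\delta$ under $\mathcal S'$.

Let $\mathcal S''$ consist of the intervals of an independent $\sigma$-grid that lie in $[0,\infty)$ and meet none of the windows of the $\mathcal T_i$. Let $\mathcal S$ be $\mathcal S'$ or $\mathcal S''$, according to an independent fair coin. We check that $\mathcal S$ satisfies the assumptions.

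Fix $L$ and let $s\to\infty$. The ranges $[\log N_i-2w_i,\log N_i+2w_i)$ are disjoint and their lengths tend to infinity. Each endpoint of the $i$th window has a density bounded by $1/w_i$. So, with probability tending to one, $[s-L-\sigma,s+L+\sigma]$ contains no endpoint of a window. With probability tending to one, it also meets no interval of $\mathcal H$ or of the $\mathcal R_i$.

On these events, $\mathcal S'$ coincides on $[s-L,s+L]$ with a $\sigma$-grid if $s$ is in a window, and is empty there otherwise. For $\mathcal S''$ the two cases are exchanged. Seen from $s$, the intervals of $\mathcal S$ that meet $[s-L,s+L]$ therefore converge in total variation to an equal mixture of a $\sigma$-grid and the empty family. Under this mixture, $y$ is almost surely continuous at each fixed point. Hence {\bf (A1)} holds with $a_n=\sqrt n$. The independent Brownian component of the limit gives {\bf (A2)}, and {\bf (A3)} is clear.

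Under $\mathcal S$, however, $\P(0\notin\mathcal D_{N_i})\ge(1-2\delta)/2>\alpha$ for all $i$. This contradicts the validity of $\mathcal D_n$, so a bounded $\mathcal E$ exists.

It remains to make $\mathcal E$ rare. We apply the result $p\ge1/\epsilon$ times to the same $\mathcal H$, with increasing values of $h$. This gives $p$ schedules living in disjoint sets, each of which locks $\mathcal H$ at a common level. Let $\mathcal E$ be one of them, chosen uniformly at random. It is $\epsilon$-rare, and the inequality defining a lock is preserved under mixtures.
\end{proof}

\subsubsection{A model with a Brownian limit}

We build a schedule in stages $p=1,2,\dots$. Let $\mathcal H$ be the bounded schedule produced by the earlier stages. Choose $\ell_0\ge\max(p,\sigma_*)$ to the right of all the ranges used so far.

For $i=1,\dots,p$, put $\sigma_i=2p\ell_{i-1}$. By Lemma~\ref{lock}, there are a level $\ell_i\ge\sigma_i$ and a $1/\ell_{i-1}$-rare schedule $\mathcal E_i$, living in $[\ell_{i-1},\ell_i)$, such that $\mathcal H\cup\mathcal E_1\cup\dots\cup\mathcal E_i$ is $\sigma_i$-locked at level $\ell_i$.

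Choose an integer $N$ with $\log N\ge3\ell_p$, and let $I$ be uniform on $\{1,\dots,p\}$. Let $\mathcal P$ consist of the intervals $[u,v)$ of $\mathcal T(\sigma_I,\ell_I,N)$ with $v\le\log N$. It lives in $[\ell_p,\log N)$. Stage $p$ adds $\mathcal E_1\cup\dots\cup\mathcal E_p\cup\mathcal P$ to the schedule.

Given $I=i$, we apply the $i$th lock with $w=\ell_i$ and $\mathcal R=\mathcal E_{i+1}\cup\dots\cup\mathcal E_p$, which is $1/\ell_i$-rare. Since $\sigma_i\ge p$, we obtain
\begin{equation}\label{wide}
\P(r_N>p)\ge\delta,
\end{equation}
whatever is added at later stages.

We claim that $\mathcal P$ is $2/p$-rare. Given $I=i$, the point $\log N-x$ can be covered only if $0<x\le2\ell_i$ and the grid has an endpoint in $(\log N-x,\log N]$. The latter event has probability at most $x/\sigma_i$. Let $i^*$ be the least $i\ge1$ with $x\le2\ell_i$; if there is none, the point is never covered. The conditional probability of covering is zero for $i<i^*$. For $i>i^*$ it is at most $2\ell_{i-1}/\sigma_i=1/p$. Since $\P(I=i^*)=1/p$, the claim follows.

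Everything added at stage $p$ is thus $2/p$-rare. In the final schedule, $\P(s\text{ is covered})\to0$, so \eqref{flt} holds with a Brownian limit. By \eqref{wide}, $r_n$ is not bounded in probability, whereas $\sqrt n\,\th_n$ is. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{oracle}}

Let $\mathcal N_\gamma$ be the set chosen in the proof of Theorem~\ref{rate}. Fix $\epsilon,\eta>0$ and let $\gamma\le1$. Recall that $\overline c^1$ has a finite bound that does not depend on $\gamma$. By \eqref{key}, \eqref{rad} and Lemma~\ref{tight}, there is a number $R$, independent of $\gamma$, such that
\begin{equation}\label{loc}
\limsup_{n\in\mathcal N_\gamma}\P\big(\mathcal C_n\cup\mathcal B_n(q)\not\subset\{\vartheta:a_n\|\vartheta-\theta\|\le R\}\big)\le\eta .
\end{equation}

For $\delta>0$ we have $|Z_j^{\pm\delta}-Z_j|\le\delta/W_j$. Let $\zeta_\delta$ be the limiting frequency of the events $\{\delta/W_j>\epsilon/8\}$. Then $\E\zeta_\delta\to0$ as $\delta\to0$. By {\bf (A4)},
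$$\pi^\delta(q+\epsilon/4)\le\P(Z_0>q+\epsilon/8)+\zeta_\delta,\qquad\pi^{-\delta}(q-\epsilon/4)\ge\P(Z_0>q-\epsilon/8)-\zeta_\delta .$$
We can therefore fix a rational $\delta>0$ such that $\pi^\delta(q+\epsilon/4)<\alpha<\pi^{-\delta}(q-\epsilon/4)$ with probability at least $1-\eta$.

By \eqref{up} and \eqref{low}, for all small $\gamma$ we have $\overline c^\delta<q+\epsilon/2$ and $\underline c^{-\delta}>q-\epsilon/2$ with probability at least $1-2\eta$. By Lemma~\ref{tight}, the same two inequalities hold for $c_n^\delta$ and $c_n^{-\delta}$, with a probability whose lower limit along $\mathcal N_\gamma$ is at least $1-4\eta$.

Take $\gamma$ so small that $\gamma\{J_\delta(R)+1\}\le\epsilon/2$. When the two inequalities hold, \eqref{sand} gives
$$|c_n(\vartheta)+\gamma(U-\alpha)-q|\le\epsilon\qquad\text{whenever }a_n\|\vartheta-\theta\|\le R .$$
With \eqref{loc}, this shows that the lower limit in the theorem is at least $1-5\eta$. \qed

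\subsection{Proof of Theorem \ref{ergo}}

Let $g:[0,\infty)\to[0,1]$ be Lipschitz, and set $g(\infty)=0$. We show that, in both cases, the average of $g$ over the listed values tends in probability to $\mu=\E g(Z_0)$.

\subsubsection{Averaging over sample sizes}

Write $k=k_n$ and $\Delta_L(n)=\E\big|L^{-1}\sum_{j=1}^Lg(T_{n_j})-\mu\big|$. By \eqref{keyT}, $\Delta_L(n)$ has a limit $\Delta_L$ as $n\to\infty$. By {\bf (A4)}, $\Delta_L\to0$ as $L\to\infty$. Up to boundary terms, a long average is an average of short ones, so
$$\E\Big|\frac1k\sum_{j=1}^kg(T_{n_j})-\mu\Big|\le\frac1k\sum_{i=0}^{k-1}\Delta_L(n_i)+\frac{2L}k .$$
Since $n_i\ge2^{k-i}$, the right side tends to $\Delta_L$. Hence the left side tends to zero.

It remains to replace $\theta$ by $\th_n$. When $V_{n_j}>0$, \eqref{potter} gives
$$|T_{n_j}(\th_n)-T_{n_j}|\le C\lambda_0^{-j}\,\frac{a_n\|\th_n-\theta\|}{a_{n_j}V_{n_j}} .$$
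By \eqref{key}, $\E|g(T_{n_j}(\th_n))-g(T_{n_j})|\to0$ uniformly over $\sqrt k\le j\le k-\sqrt k$. The other indices form a vanishing fraction of the total.

\subsubsection{Averaging over blocks}

Write $N=n-b+1$ and $g_i=g(T_{b,i}(\theta))$ for $i\ge0$. Replacing each $g_i$ by $L^{-1}\sum_{l<L}g_{i+lb}$ changes $N^{-1}\sum_{i<N}g_i$ by at most $2Lb/N$. By stationarity,
$$\E\Big|\frac1N\sum_{i=0}^{N-1}g_i-\mu\Big|\le\E\Big|\frac1L\sum_{l=0}^{L-1}g_{lb}-\mu\Big|+\frac{2Lb}N .$$
We let $n\to\infty$ and then $L\to\infty$. The limit sequence in {\bf (A5)} is ergodic and has the marginal law of $Z_0$, so the left side tends to zero.

Let $V_{b,i}$ be the normalizer of the $i$th block. Replacing $\theta$ by $\th_n$ changes $T_{b,i}$ by at most $\|\th_n-\theta\|/V_{b,i}$. Now $V_{b,i}$ has the law of $V_b$, and $a_b/a_n\to0$ by regular variation. So \eqref{key} gives $\E|g(T_{b,i}(\th_n))-g_i|\to0$ uniformly in $i$.

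\subsubsection{Coverage}

Let $G$ be the distribution function of $Z_0$. In both cases, the empirical distribution function converges in probability to $G$ at every point. If $G(x)<1-\alpha<G(x')$, it follows that $\P(x\le\hat q_n\le x')\to1$. Thus $a_n\hat q_nV_n=O_{\P}(1)$, and all limit points of $\P(T_n\le\hat q_n)$ lie in $[G(x),G(x')]$. Since $G$ is continuous, both endpoints can be taken arbitrarily close to $1-\alpha$. \qed

\end{document}
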